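\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\G{\mathbf{G}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\g{\mathfrak{g}}
\def\m{\mathfrak{m}}
\def\ft{\mathfrak{t}}
\def\z{\mathfrak{z}}
\def\fc{\mathfrak{c}}
\def\fl{\mathfrak{l}}
\def\sa{\mathsf{a}}
\def\sb{\mathsf{b}}
\def\cB{\mathcal{B}}
\def\cJ{\mathcal{J}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{Beyond the density hypothesis in the depth aspect}
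\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\G$ be an anisotropic, simply connected, absolutely almost simple group over $\Q$. We count the automorphic representations of $\G$ which have a prescribed discrete series $\sigma$ at a prime $p$ and are not tempered at another prime $\ell$. For families of this kind and $p$ large, Kim, Shin and Templier obtained the bound $\deg(\sigma)^{1-\varrho}$ with an unspecified $\varrho>0$. The density hypothesis of Sarnak and Xue predicts the exponent $2/\tau$, where $\tau$ is the integrability exponent at $\ell$. We prove this for every type of $\G$ and every $p$, and we save a further power of $\deg(\sigma)$. The local input is a uniform bound on all semisimple orbital integrals of minimal types.
\end{abstract}
\maketitle

\section{Introduction}
Let $\G$ be a simply connected, absolutely almost simple group over $\Q$, and assume that $\G$ is anisotropic. Fix distinct primes $p$ and $\ell$, a compact open subgroup $K^p\subseteq\G(\A_f^p)$ and a compact subset $\Omega$ of the unitary dual of $\G(\R)$. For a discrete series representation $\sigma$ of $\G(\Q_p)$, let $\mathcal F(\sigma)$ be the multiset of irreducible constituents $\pi$ of $L^2(\G(\Q)\backslash\G(\A))$ with
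\[
\pi_p\cong\sigma,\qquad \pi_\infty\in\Omega,\qquad (\pi_f^p)^{K^p}\neq0 .
\]
Families of this kind were studied by Kim, Shin and Templier \cite{KST}. Their size is governed by the formal degree $\deg(\sigma)$.

Write $\tau(\pi_\ell)$ for the infimum of the $\tau\geqslant2$ such that the smooth matrix coefficients of $\pi_\ell$ are in $L^\tau$. It equals $2$ exactly when $\pi_\ell$ is tempered. Put
\[
N(\sigma,\tau):=|\{\pi\in\mathcal F(\sigma)\mid \tau(\pi_\ell)\geqslant\tau\}|.
\]
The density hypothesis of Sarnak and Xue \cite{SX}, transposed to these families, reads as follows.

\begin{conjecture}\label{conj}
For all $\tau\geqslant 2$ and $\eps>0$ we have $N(\sigma,\tau)\ll_\eps\deg(\sigma)^{2/\tau+\eps}$.
\end{conjecture}

Kim, Shin and Templier \cite[\S1.3]{KST} bound the number of exceptions to the Ramanujan bound by $\deg(\sigma)^{1-\varrho}$, for some $\varrho>0$. They allow isotropic groups, but they need a regular cohomological weight, a large $p$, and a supercuspidal $\sigma$ given by Yu's construction \cite{Yu}. Such applications motivate the bounds on Harish-Chandra characters of Szumowicz \cite{Sz}, who showed, using \cite{Fr}, that the characters of compactly induced supercuspidal representations are uniformly bounded at each regular element.

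In the level and spectral aspects the density hypothesis is known for forms of $\mathrm{SL}_2$ \cite{SX,FHMM} and for several families on $\mathrm{GL}_n$ \cite{Bl,AB,ABN,AJ}. For cohomological representations of some classical groups it follows from the endoscopic classification \cite{DG,EGG}. For general groups it has been reduced to a counting problem \cite{GK,Lu}. The estimates known to us which go beyond the exponent $2/\tau$ use either the Kuznetsov formula or the endoscopic classification.

\subsection{Density bounds}
We go beyond Conjecture \ref{conj} for all types of $\G$ and all $p$. The proof uses no functoriality and no construction of supercuspidal representations.

\begin{theorem}\label{thmmain}
There is $\delta>0$ such that for every discrete series representation $\sigma$ of $\G(\Q_p)$ and every $\tau\geqslant2$ we have
\[
N(\sigma,\tau)\ll\deg(\sigma)^{\frac2\tau-\delta\left(1-\frac2\tau\right)} .
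\]
Neither $\delta$ nor the implied constant depends on $\sigma$ or $\tau$.
\end{theorem}

\begin{corollary}
Conjecture \ref{conj} holds, even with $\eps=0$.
\end{corollary}

We do not compute $\delta$, the implied constant is ineffective, and $p$ is fixed throughout.

Our local result holds for any semisimple group over a finite extension $F$ of $\Q_p$. In Section \ref{sectypes} we attach to semisimple elements $\xi$ of the Lie algebra a compact open subgroup $J_\xi$, of volume $\asymp d(\xi)^{-1}$, and a character $\lambda_\xi$ of $J_\xi$. Every discrete series $\sigma$ contains some $\lambda_\xi$ with $d(\xi)\asymp\deg(\sigma)$. Let $f_\xi:=\vol(J_\xi)^{-1}\overline{\lambda_\xi}\,1_{J_\xi}$. For a Levi subsystem $\Sigma$ of the root system $\Phi$ put
\[
\sa(\Sigma):=\max_\Psi\frac{|\Sigma\setminus\Psi|}{|\Phi\setminus\Psi|},
\]
where $\Psi$ runs over the proper Levi subsystems of $\Phi$. An analogous exponent governs the characters of finite reductive groups \cite{BLST}.

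\begin{theorem}\label{thmlocal}
Let $\G$ be a semisimple group over $F$. For every $\xi$ and every semisimple $\gamma\in\G(F)$ which is conjugate into $J_\xi$ we have
\[
|\Delta(\gamma)|^{1/2}\,|O_\gamma(f_\xi)|\ll d(\xi)^{\sa(\Sigma)},
\]
where $\Sigma$ is the root system of the centralizer of $\gamma$. The implied constant is independent of $\xi$ and $\gamma$.
\end{theorem}

For regular $\gamma$ the exponent is $0$. Compare \cite[Theorem 3.11]{KST}, where the exponent is an unspecified number smaller than $1$, and \cite{Sz}, where elliptic characters are bounded by $O(|\Delta(\gamma)|^{-1})$.

\subsection{Notation}
We write $q$, $\varpi$ and $|\cdot|$ for the residue cardinality, a uniformizer and the absolute value of $F$. The absolute value is extended to $\overline F$. Let $\psi$ be an additive character of conductor $\mathcal O_F$. For a reductive group $\G$ over $F$ put $G:=\G(F)$. Its Lie algebra $\g$ carries an ultrametric norm and a nondegenerate invariant form $\langle\,,\rangle$. We write $gY$ for the adjoint action and put $\psi_x(Y):=\psi(\langle x,Y\rangle)$.

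The absolute root system, the Weyl group, the rank and the half sum of the positive roots are $\Phi$, $W$, $r$ and $\rho$. A Levi subsystem is the intersection of $\Phi$ with a subspace. For semisimple $\gamma$ we put $\Delta(\gamma):=\det(1-\gamma\mid\g/\g_\gamma)$. Orbital integrals $O_\gamma$ use the measures defined by $\langle\,,\rangle$.

A \emph{twisted Levi subgroup} $M$ is the centralizer of a semisimple element of $\g$. We write $\z_M$ for the center of $\m$ and $\Phi_M$ for the roots of $M$. For $z\in\z_M$ put $m(z):=\min_{\alpha\notin\Phi_M}|\alpha(z)|$, which is $\infty$ if $M=G$. When $M$ is given, we take the norm of $\g$ to be the maximum of norms on $\m$ and $\m^\perp$.

The positive constants $c$ and $C$ may change from line to line. When arguing along a sequence we pass to subsequences freely and omit the index.

\subsection{Outline of the proof of Theorem \ref{thmmain}}
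We apply the trace formula to $f_\xi$ at $p$ and to a positive Hecke operator of size $V$ at $\ell$. The identity contributes $\asymp d:=d(\xi)$. Each representation counted by $N(\sigma,\tau)$ contributes at least $V^{1-2/\tau}$. We show that the other geometric terms add up to $O(V^{1-c})$ for $d\leqslant V\leqslant d^2$, so that $V$ may be taken larger than $d$ by a power.

Sections \ref{sectypes} and \ref{secfourier} are local. They use Howe's Kirillov theory, his finiteness argument and Harish-Chandra's descent \cite{Ho1,Ho2,HC}. Section \ref{secvol} shows that a geometric conjugacy class of type $\Sigma$ contributes $\ll V^\eps d^{\sa(\Sigma)}$. Section \ref{secsing} counts the singular classes.

There are about $V$ regular classes, so at this point Conjecture \ref{conj} follows. In Section \ref{secreg} we find cancellation among them. The idea of summing over the Steinberg quotient is that of \cite{FLN,Al}. As in \cite{Fr,Sz}, we write the local factor at $p$ as a combination of characters of a torus.

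\section{Minimal types}\label{sectypes}
In this section $\G$ is semisimple over $F$. Let $\mathcal T$ be the union of a set of representatives for the conjugacy classes of Cartan subalgebras of $\g$. For $\xi$ in a Cartan subalgebra $\ft$ put
\[
N_\alpha:=\max(1,|\alpha(\xi)|),\qquad d(\xi):=\prod_{\alpha\in\Phi}N_\alpha^{1/2},\qquad \|Y\|_\xi:=\max\Big(|Y_\ft|,\ \max_\alpha N_\alpha^{1/2}|Y_\alpha|\Big).
\]
Here $Y_\ft$ and $Y_\alpha$ are the components of $Y$ over $\overline F$. Since $N_{\alpha+\beta}\leqslant\max(N_\alpha,N_\beta)$, we have
\begin{equation}\label{eqbracket}
\|[Y,Y']\|_\xi\ll\|Y\|_\xi\|Y'\|_\xi,\qquad|\langle\xi,[Y,Y']\rangle|\ll\|Y\|_\xi\|Y'\|_\xi .
\end{equation}
Fix a small $c_0>0$. For $\xi\in\mathcal T$ let $\mathfrak j_\xi:=\{Y\in\g\mid\|Y\|_\xi\leqslant c_0\}$. By \eqref{eqbracket} and the Campbell--Hausdorff formula, $J_\xi:=\exp\mathfrak j_\xi$ is a group and $\lambda_\xi(\exp Y):=\psi_\xi(Y)$ is a character of it. The norm $\|\cdot\|_\xi$ is Galois invariant up to constants, so $\vol(J_\xi)\asymp d(\xi)^{-1}$. These groups are modelled on those of Howe and Yu.

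\begin{proposition}\label{proptypes}
If $c_0$ is small enough, then every discrete series representation $\sigma$ of $G$ contains $\lambda_\xi$ for some $\xi\in\mathcal T$ with $d(\xi)\asymp\deg(\sigma)$.
\end{proposition}

We need two lemmas. Let $M$ be a twisted Levi subgroup and let $z\in\z_M$ with $m(z)>0$. For $y=\eta+\zeta\in\m\oplus\m^\perp$ define
\[
\Psi_z(y):=e^Z(z+\eta)-z,\qquad\text{where } Z\in\m^\perp \text{ and } [Z,z]=\zeta .
\]

\begin{lemma}\label{lemslice}
There is $c>0$, independent of $z$, such that $\Psi_z$ is a measure preserving isometry of the ball $|y|\leqslant c\,m(z)$ onto itself. On this ball
\[
|Z|\ll\frac{|\zeta|}{m(z)},\qquad|\Psi_z(y)-y|\ll\frac{|\zeta||y|}{m(z)},\qquad|\Psi_z(y)_\m-\eta|\ll\frac{|\zeta|^2}{m(z)} .
\]
\end{lemma}
\begin{proof}
The inverse of $\ad z$ on $\m^\perp$ has norm $\ll m(z)^{-1}$. We have
\[
\Psi_z(y)=y+[Z,\eta]+\tfrac12[Z,\zeta+[Z,\eta]]+\cdots,\qquad [Z,\eta]\in\m^\perp .
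\]
This gives the estimates and shows that $\Psi_z-\mathrm{id}$ is a contraction.
\end{proof}

\begin{lemma}\label{lembalanced}
Fix a lattice $\Lambda\subseteq\g$ and a compact open subgroup $L\subseteq G$. There is $C$ such that every nonempty $L$-stable set $\cS\subseteq\g$ with the property
\begin{equation}\label{eqstar}
\cS\cap g(x+\Lambda)\neq\emptyset\qquad\text{for all } x\in\cS,\ g\in G
\end{equation}
is at distance at most $C$ from $\mathcal T$.
\end{lemma}
\begin{proof}
Suppose that the distance tends to infinity along a sequence of sets $\cS$. Call a twisted Levi subgroup $M$ good if, along a subsequence, there are points $z+y\in\cS$ with $z\in\z_M$ and $1+|y|=o(m(z))$. The group $G$ is good. Let $M$ be good and of minimal dimension.

By Lemma \ref{lemslice} we can take $y\in\m$, and then $y\in[\m,\m]$. Among the points of $\cS$ of this form with the same value of $m(z)$, choose one which minimizes $\max(1,|y|)$. If $y$ stays bounded, we apply \eqref{eqstar} with a fixed $g$ such that $g\z_M\subseteq\mathcal T$ and obtain a contradiction.

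Otherwise $y=t(s+N+o(1))$ with $t\in F$ and $|t|\asymp|y|\to\infty$, where $s+N$ is a Jordan decomposition in $[\m,\m]$. Choose $g$ in the centralizer $M_s$ so that $gN\to0$, and so slowly that $g(y+\Lambda)\subseteq t(s+o(1))$. By \eqref{eqstar}, $\cS$ contains a point $z+ts+o(|t|)$. If $s\neq0$, then $M_s$ is good and smaller than $M$. If $s=0$, Lemma \ref{lemslice} gives a point $z+o(|t|)$ of $\cS\cap\m$, against our choice.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proptypes}]
Fix a small pro-$p$ subgroup $L=\exp\fl$ of an Iwahori subgroup, to which the Kirillov theory of \cite{Ho2} applies. Let $\Lambda$ be the annihilator of $\fl$. The irreducible representations $\rho_x$ of $L$ correspond to the orbits $Lx\subseteq\g/\Lambda$, and
\[
\tr\rho_x(\exp Y)=|Lx|^{-1/2}\sum_{x'\in Lx}\psi_{x'}(Y).
\]
Let $\cS$ be the set of $x\in\g$ such that $\rho_x$ occurs in $\sigma$, and let $\theta_\sigma$ be the character of $\sigma$. For a lattice $\fl'\subseteq\fl$ with annihilator $\Lambda'$, the integral $\int_{\fl'}\theta_\sigma(\exp Y)\psi_{-x}(Y)\,dY$ is nonnegative. It is positive exactly when $\cS$ meets $x+\Lambda'$.

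Taking $\fl'=\fl\cap g^{-1}\fl$ and conjugating by $g$, we get \eqref{eqstar}. By Lemma \ref{lembalanced} there is $\xi\in\mathcal T$ within distance $C$ of $\cS$. Taking $\fl'=\mathfrak j_\xi$ with $c_0$ small, we see that $\sigma$ contains $\lambda_\xi$. In particular $\deg(\sigma)\leqslant\vol(J_\xi)^{-1}\ll d(\xi)$.

Any two $L$-constituents of $\sigma$ intertwine. Hence every class in $\cS/\Lambda$ contains a conjugate $x$ of an element $\xi+O(1)$. For $t\in F$ bounded, the theory of elementary divisors gives
\[
(\dim\rho_x)^2=[\fl:\{Y\in\fl\mid[Y,x]\in\Lambda\}]\asymp\max_j\|{\wedge^j}\ad x\|\gg|\det(t-\ad x)| .
\]
We can choose $t$ bounded, but large enough and with $|t|$ different from all $|\alpha(\xi)|$, so that the last term is $\asymp d(\xi)^2$. Thus the smallest dimension $d_0$ of an $L$-constituent of $\sigma$ is $\gg d(\xi)$. All these dimensions are powers of $p$, so $d_0$ divides them.

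By \cite[\S III.4]{SS}, $\deg(\sigma)$ is the value at $1$ of an Euler--Poincar\'e function. This value is a finite sum $\sum_{\mathsf f}\pm\dim\sigma^{U_{\mathsf f}}/\vol(P_{\mathsf f})$ over facets $\mathsf f$ of a chamber. Here $P_{\mathsf f}\supseteq L$ is the stabilizer of $\mathsf f$ and $U_{\mathsf f}$ is an open normal subgroup of it. Each $\sigma^{U_{\mathsf f}}$ is a representation of $L$. So $\deg(\sigma)$ is a positive integer multiple of $c\,d_0$, with $c$ independent of $\sigma$, and $\deg(\sigma)\gg d(\xi)$.
\end{proof}

\section{Fourier transforms of orbital integrals}\label{secfourier}
Now $\G$ is reductive over $F$. By an \emph{orbit} we mean a $G$-orbit $O\subseteq\g$ which is either semisimple, or nilpotent modulo the center. Let $\dim O=2e(O)$, and let $|O|$ be the spectral radius of $\ad Y$ for $Y\in O$. The Liouville measure $\mu_O$ satisfies $\mu_{tO}(\phi)=|t|^{e(O)}\mu_O(\phi(t\,\cdot))$. For fixed $\phi\in C_c^\infty(\g)$ we have
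\begin{equation}\label{eqbounded}
\sup_O|\mu_O(\phi)|<\infty .
\end{equation}
For semisimple orbits this is Kottwitz's bound on normalized orbital integrals \cite[Appendix A]{ST}, transported by the exponential map and scaling. The nilpotent orbits are finite in number.

For a Levi subsystem $\Sigma$, let $\mathcal Z_\Sigma$ be the union of the solvable radicals of the parabolic subalgebras of $\g_{\overline F}$ with Levi type $\Sigma$. It is a closed invariant cone. For $\Psi\subseteq\Phi$, and for $\xi$ in a Cartan subalgebra, put
\[
e_\Sigma(\Psi):=\tfrac12\max_{w\in W}|\Psi\setminus w\Sigma|,\qquad\Phi_j(\xi):=\{\alpha\mid|\alpha(\xi)|\leqslant q^j\},\qquad B_n(\xi):=\prod_{j=0}^{n-1}q^{e_\Sigma(\Phi_j(\xi))}.
\]

\begin{proposition}\label{propfourier}
Fix a Cartan subalgebra $\ft$ and $\phi\in C_c^\infty(\g)$. For all orbits $O\subseteq\mathcal Z_\Sigma$, all $\xi\in\ft$ and all $n\geqslant0$ with $\Phi_n(\xi)=\Phi$ we have
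\[
q^{ne(O)}|\mu_O(\psi_\xi\phi)|\ll B_n(\xi).
\]
\end{proposition}

We first prove three lemmas.

\begin{lemma}\label{lemcone}
If $O\subseteq\mathcal Z_\Sigma$, then $e(O)\leqslant e_\Sigma(\Phi)$. Let $M$ be a twisted Levi subgroup and $Y\in\m\cap\mathcal Z_\Sigma$. Then, for some $w\in W$, $Y$ lies in the cone of $\m$ attached to $\Phi_M\cap w\Sigma$. If $\ad Y$ is invertible on $\m^\perp$, then moreover $w\Sigma\subseteq\Phi_M$.
\end{lemma}
\begin{proof}
Work over $\overline F$. If $Y$ is in the radical of $\mathfrak p$, which has nilradical $\mathfrak n$, then $\dim GY\leqslant\dim G/P+\dim PY\leqslant2\dim\mathfrak n$. This gives the first claim.

The parabolic subalgebras of a given type whose radical contains $Y$ form a projective variety. The connected center of $M$ acts on it and has a fixed point $\mathfrak p$. This $\mathfrak p$ contains a Cartan subalgebra of $\m$, and its Levi factor has some root system $w\Sigma$. Then $Y$ lies in the radical of $\mathfrak p\cap\m$. Every root of $w\Sigma$ outside $\Phi_M$ gives a zero eigenvalue of $\ad Y$ on $\m^\perp$.
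\end{proof}

\begin{lemma}\label{lemconj}
Let $\ft\subseteq\m$, $b>0$ and $\xi\in\z_M$, and let $m(\xi)$ be large in terms of $b$. For every $Z_0\in\m^\perp$ with $\|Z_0\|_\xi\leqslant b$ there is $Z\in\m^\perp$ with $\|Z\|_\xi\leqslant b$ such that
\[
e^Z\xi=\xi+[Z_0,\xi]+\eta,\qquad\eta\in\m,\quad|\eta|\ll b^2 .
\]
\end{lemma}
\begin{proof}
Use the dual norm $\|x\|^*:=\max(|x_\ft|,\max_\alpha N_\alpha^{-1/2}|x_\alpha|)$, so that $\|[Z,\xi]\|^*=\|Z\|_\xi$ on $\m^\perp$. Let $Z\in\m^\perp$. Since $N_\beta\leqslant\max(N_\alpha,N_{\alpha+\beta})$, the operator $\ad Z$ has norm $\ll\|Z\|_\xi$, and its $\m^\perp$-component has norm $\ll m(\xi)^{-1/2}\|Z\|_\xi$. As $\ad Z$ maps $\m$ to $\m^\perp$, a product of two such operators with $\|Z\|_\xi\leqslant b$ has norm $o(1)$.

Hence $e^Z\xi-\xi-[Z,\xi]$ has $\m$-component $O(b^2)$, and its $\m^\perp$-component is $o(1)$-Lipschitz in $Z$. The contraction principle finishes the proof.
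\end{proof}

In the lemma $e^Z\to1$ as $m(\xi)\to\infty$. Suppose that $\phi$ is supported in a given bounded set, and take $b$ so small that $\psi_\eta=1$ on this set. Then $\psi_\xi\phi$ is conjugate to $\psi_{\xi+[Z_0,\xi]}\phi$ once $m(\xi)$ is large in terms of $\phi$. Averaging over $Z_0$ we get
\begin{equation}\label{eqlocalize}
\mu_O(\psi_\xi\phi)=\mu_O\big(\psi_\xi\phi\cdot1_{\|Y_{\m^\perp}\|_\xi\leqslant C_0}\big)
\end{equation}
for any fixed $C_0$ which is large enough in terms of the bounded set.

We use the following results of Harish-Chandra, see \cite{HC} and \cite[\S4.2]{Wa}. The Fourier transform $\hat\mu_O$ is a locally integrable function. If $z$ is semisimple with centralizer $M$, then near $0\in\m$ the function $\eta\mapsto\hat\mu_O(z+\eta)$ is a linear combination of the $\hat\mu_{O'}$, with $O'$ nilpotent in $\m$. The germs of these $\hat\mu_{O'}$ are linearly independent. We need a uniform version.

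\begin{lemma}\label{lemexpansion}
Fix $M$ and $c_1>0$. There are a lattice $\mathfrak v\subseteq\m$ and finitely many $\phi_i\in C_c^\infty(\g)$ with the following property. If $O\subseteq\mathcal Z_\Sigma$ lies in $[\g,\g]$, $|O|\leqslant1$, $z\in\z_M$ and $m(z)\geqslant c_1$, then
\[
\hat\mu_O(z+\eta)=\sum_{O'}c_{O'}\hat\mu_{O'}(\eta)\quad(\eta\in\mathfrak v),\qquad|c_{O'}|\leqslant\sum_i|\mu_O(\psi_z\phi_i)| ,
\]
where $O'$ runs over the nilpotent orbits of $\m$ contained in $\mathcal Z_\Sigma$.
\end{lemma}
\begin{proof}
Let $\Lambda\subseteq\m$ be a large Moy--Prasad lattice, with annihilator $\Lambda^*$. For $Y\in\m$ put
\[
D(Y+\Lambda):=\int_{\Lambda^*}\hat\mu_O(z+\eta)\psi_{-Y}(\eta)\,d\eta .
\]
Extend $D$ linearly to $C_c(\m/\Lambda)$. It takes the same value on two $M$-conjugate functions in this space.

Let $|Y|$ be large, and cut $\Lambda^*$ into balls of radius $\asymp|Y|^{-2/3}$. By Lemma \ref{lemslice}, the integral over such a ball is proportional to the integral of $\hat\mu_O(z+y)\psi_{-Y}(y)$ over the ball in $\g$ with the same center and radius. Therefore
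\begin{equation}\label{eqsupport}
D(Y+\Lambda)\neq0\quad\Longrightarrow\quad\mathrm{dist}(Y,O)\ll|Y|^{2/3}.
\end{equation}

We show by Howe's argument \cite{Ho1} that the span of all the $D$ has finite dimension. If not, there are elements $D$ of the span such that the smallest $Y$ with $D(Y+\Lambda)\neq0$ tends to infinity. By \eqref{eqsupport}, $Y=t(N+o(1))$ with $N\neq0$ nilpotent. The Jacobson--Morozov parabolic subgroup of $N$ in $M$ has a nilradical $\mathfrak n$ with $N\in\mathfrak n\subseteq[\m,N]$. It is defined by a cocharacter whose grading is compatible with $\Lambda$. So there is $g\in M$ with $|gN|<|N|$ and $g^{-1}\Lambda\subseteq\Lambda+\mathfrak n$.

Choose a lattice $\mathfrak k\subseteq\m$ such that $\Lambda':=\Lambda+[\mathfrak k,N]$ contains $g^{-1}\Lambda$. For $Z\in\mathfrak k$ and $|t|$ large, $\exp(Z/t)$ carries $Y+\Lambda$ to $Y+[Z,N]+\Lambda$. Hence
\[
D(g(Y+\Lambda'))=D(Y+\Lambda')=[\Lambda':\Lambda]\,D(Y+\Lambda)\neq0 .
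\]
But $g(Y+\Lambda')$ is a union of $\Lambda$-cosets of norm less than $|Y|$, a contradiction.

So Harish-Chandra's expansions hold on a common lattice $\mathfrak v$, and each $c_{O'}$ is a fixed linear combination of finitely many values $D(Y+\Lambda)$. By Lemma \ref{lemslice} such a value equals $\int\hat\mu_O(z+y)\varphi(y)\,dy$ for some $\varphi\in C_c^\infty(\g)$. As $\Psi_z$ is an isometry, $\varphi$ stays in a finite set when $z$ varies. This gives the $\phi_i$.

Finally, let $O'$ be maximal among the orbits with $c_{O'}\neq0$, and let $N\in O'$. Replace $\Lambda$ by the annihilator of $\mathfrak v$. For large $t$, the only one of these orbits which meets $t^2N+\Lambda$ is $O'$, so $D(t^2N+\Lambda)\neq0$. By \eqref{eqsupport}, $N\in\mathcal Z_\Sigma$. The other orbits lie in the closures of the maximal ones.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propfourier}]
We use induction on $|\Phi|$. The center splits off, so we assume that $\g$ is semisimple. By Lemma \ref{lemcone} we may take $n$ minimal. If $n$ is bounded, \eqref{eqbounded} applies. A bounded change of $\xi$ can be absorbed into $\phi$ and changes $B_n(\xi)$ by a bounded factor. It is enough to prove the estimate along a subsequence of any given sequence $(O,\xi,n)$.

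\emph{Step 1: $|O|$ is bounded below.} We may assume that the support of $\phi$ contains no nilpotent element. The roots which are bounded on $\xi$ form a system $\Phi_M$, so we may also assume that $\xi\in\z_M$ and $m(\xi)\to\infty$. By a partition of unity, it suffices to treat functions $\phi$ supported near a given non-nilpotent point $Y_0$. If $Y_0\notin\m$, then \eqref{eqlocalize} shows that the integral eventually vanishes.

Let $Y_0\in\m$ have semisimple part $s\neq0$. Let $G'$ be the centralizer of $s$, with roots $\Phi'$. Replace $\ft$ by a Cartan subalgebra of $\m\cap\g'$, which does not change $B_n(\xi)$. Conjugating by $M\cap G'$, which fixes $\xi$, we may assume that $\phi$ is supported in $|Y-s|\leqslant\eps$ with $\eps$ as small as we like. By \eqref{eqlocalize} we may restrict the integral to $s+\mathfrak u$, where $\mathfrak u$ is the unit ball of the norm
\[
|Y|_{\mathfrak u}:=\max\big(|Y_\m|/\eps,\ \|Y_{\m^\perp}\|_\xi/C_0\big)
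\]
and $C_0$ is independent of $\eps$. For large $m(\xi)$ we have $|[Y,Y']|_{\mathfrak u}\ll\eps|Y|_{\mathfrak u}|Y'|_{\mathfrak u}$. So, as in Lemma \ref{lemslice} for $G'$, the map $\Psi_s$ is a bijection of $\mathfrak u$.

Write $Y=e^Z(s+\eta)$ with $\eta\in\mathfrak u\cap\g'$ and $\zeta=[Z,s]\in\mathfrak u\cap\g'^\perp$. Since $\xi\in\g'$, \eqref{eqbracket} gives
\[
\langle\xi,Y\rangle=\langle\xi,s+\eta\rangle+\tfrac12\langle\xi,[Z,\zeta]\rangle+O(\eps C_0^2).
\]
For small $\eps$ the error lies in $\mathcal O_F$. In these coordinates $\mu_O$ is a constant multiple of $\sum\mu_{O'}\otimes d\zeta$. The sum is over the boundedly many $G'$-orbits $O'\subseteq O$ which pass near $s$. The function $\phi$ is a fixed finite sum of products $\phi'(s+\eta)\phi''(\zeta)$.

We bound the integral in $\zeta$ by the volume, and remove the cutoff in $\eta$ by \eqref{eqlocalize} for $G'$. This yields
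\[
|\mu_O(\psi_\xi\phi)|\ll\prod_{\alpha\notin\Phi'}N_\alpha^{-1/2}\sum_{O',\phi'}|\mu_{O'}(\psi_\xi\phi')| .
\]
Here $e(O)=e(O')+\frac12|\Phi\setminus\Phi'|$ and $\prod_{\alpha\notin\Phi'}q^n/N_\alpha\asymp\prod_{0\leqslant j<n}q^{|\Phi_j(\xi)\setminus\Phi'|}$. By Lemma \ref{lemcone}, $O'$ lies in the cone of $\g'$ attached to some $w\Sigma\subseteq\Phi'$. For $w'$ in the Weyl group of $G'$ we have
\[
|\Phi_j\setminus\Phi'|+|(\Phi_j\cap\Phi')\setminus w'w\Sigma|=|\Phi_j\setminus w'w\Sigma| .
\]
So the inductive hypothesis for $G'$ gives the result.

\emph{Step 2: $|O|\to0$ and $n\to\infty$.} Let $k\leqslant n$ be maximal with $q^k|O|\leqslant1$, so that $k\to\infty$. Put $\tilde O:=\varpi^{-k}O$, $\tilde\xi:=\varpi^k\xi$ and $\tilde n:=n-k$. The roots with $\alpha(\tilde\xi)\to0$ form a system $\Phi_M$, and $M\neq G$ since $n$ is minimal. Thus $\tilde\xi=z+\eta_1$ with $z\in\z_M$, $m(z)\gg1$ and $\eta_1\in\ft$, $\eta_1\to0$.

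Either $\tilde n=0$ or $|\tilde O|>q^{-1}$. So the proposition is known for $(\tilde O,z,\tilde n)$ and any fixed test function. Hence the coefficients in Lemma \ref{lemexpansion} for $\tilde O$ satisfy $q^{\tilde ne(O)}|c_{O'}|\ll B_{\tilde n}(\tilde\xi)$.

Write $\phi=\int\psi_y\,\varphi(y)\,dy$ with $\varphi\in C_c^\infty(\g)$. By Lemma \ref{lemslice} we have $\Psi_z(\eta_1+\varpi^ky)=\eta_1+\varpi^k(y+o(1))$ for bounded $y$. Therefore
\begin{align*}
q^{ke(O)}\mu_O(\psi_\xi\phi)&=\int\hat\mu_{\tilde O}(z+\eta_1+\varpi^ky)\varphi(y)\,dy=\int\hat\mu_{\tilde O}(z+\eta_1+\varpi^ky_\m)\varphi(y)\,dy\\
&=\sum_{O'}c_{O'}\,q^{ke(O')}\mu_{\varpi^kO'}(\psi_\xi\,\phi|_\m).
\end{align*}
By Lemma \ref{lemcone} and the inductive hypothesis for $M$, with $k$ in place of $n$, the factor multiplying $c_{O'}$ is $\ll B_k(\xi)$. Finally $B_k(\xi)B_{\tilde n}(\tilde\xi)=B_n(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlocal}]
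Let $\gamma=\exp Y$ and let $O\subseteq\mathcal Z_\Sigma$ be the orbit of $Y$. The left side is $\asymp d(\xi)|\mu_O(\psi_\xi1_{\mathfrak j_\xi})|$. Let $\phi$ be the characteristic function of a lattice containing all the $\mathfrak j_\xi$. Then $\psi_\xi1_{\mathfrak j_\xi}$ is the average of $\psi_{\xi+x}\phi$ over $x$ in the annihilator of $\mathfrak j_\xi$.

Along a sequence we have $\xi=\xi_0+O(1)$ with $\xi_0\in\z_M$ and $m(\xi_0)\to\infty$. Then $\xi+x=\xi_0+[Z_0,\xi_0]+O(1)$ with $Z_0\in\m^\perp$ and $\|Z_0\|_{\xi_0}\ll1$. By Lemma \ref{lemconj}, an element close to $1$ conjugates $\xi+x$ to $\xi+O(1)$. So Proposition \ref{propfourier} applies, with $n$ minimal.

We have $d(\xi)\asymp\prod_{j<n}q^{|\Phi\setminus\Phi_j(\xi)|/2}$ and $2e(O)=|\Phi\setminus\Sigma|$. Hence
\[
d(\xi)\,q^{-ne(O)}B_n(\xi)\asymp\prod_{j=0}^{n-1}q^{\max_w|w\Sigma\setminus\Phi_j(\xi)|/2}.
\]
If $\Phi_j(\xi)=\Phi_{j+C}(\xi)$ for a suitable constant $C$, then this set is a Levi subsystem. So all but boundedly many of the $\Phi_j(\xi)$ with $j<n$ are proper Levi subsystems, and the product is $\ll d(\xi)^{\sa(\Sigma)}$.
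\end{proof}

\section{Volumes of conjugacy classes}\label{secvol}
We return to the group $\G$ over $\Q$ of Theorem \ref{thmmain}. Fix an isomorphism of $\G_{\overline\Q}$ with a Chevalley group, with maximal torus $\mathbf T$. For each place $v$ fix an embedding $\overline\Q\to\overline\Q_v$. Let $\chi_1,\dots,\chi_r$ be the characters of the fundamental representations, with highest weights $\omega_i$. They define the Steinberg map $\chi\colon\G\to\fc$.

The Galois group permutes the $\chi_i$ through $\Gal(k'/\Q)$ for a finite Galois extension $k'$. Thus $\fc(\Q)$ is a product of number fields, one for each Galois orbit of nodes. We identify it with $\Q^r$. Shrinking $K^p$, we assume that $K^p=\prod K_v$. Let $S$ be a large finite set of places containing $\infty$, $p$ and $\ell$, outside which all the data have good reduction.

We define a test function $f=\prod f_v$.
\begin{itemize}
\item At $\infty$, $f_\infty$ is a fixed finite sum of functions $h*h^*$ with $\tr\pi_\infty(f_\infty)\geqslant1$ on $\Omega$. It exists because the condition $\|\pi_\infty(h)\|>1$ is open.
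\item At $p$ we take $f_p:=f_\xi$, and we write $d:=d(\xi)$.
\item At finite $v\neq p,\ell$ we take $f_v:=\vol(K_v)^{-1}1_{K_v}$.
\item At $\ell$, let $\mu$ be a fixed cocharacter of a maximal $\Q_\ell$-split torus which spans an extreme ray of the dominant cone. Let $K'$ be a fixed small compact open subgroup with an Iwahori factorization, and let $e$ be its idempotent. For a power $Q$ of $\ell$ put
\[
g_Q:=\mu(Q^{-1}),\qquad V:=Q^{\langle2\rho,\mu\rangle}=[K'g_QK':K'],\qquad f_\ell:=V\,e*g_Q*e*g_Q^{-1}*e .
\]
\end{itemize}
If $\G(\Q_\ell)$ is compact, we only use $f_\ell=e$ and $V=1$.

Let $\nu$ be the sum of $\mu$ and the dominant conjugate of $-\mu$, and put $X_i:=Q^{\langle\omega_i,\nu\rangle}$. Then $\prod X_i=V$ and $X:=\min X_i\geqslant V^c$. On the support of $f_\ell$, the matrix entries of the $i$-th fundamental representation are $\ll X_i$. So $\chi$ maps the rational elements which are conjugate into the support of $f$ to
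\[
\cB:=\{a\in\mathcal L\mid|a|_\infty\leqslant C\}.
\]
Here $\mathcal L\subseteq\Q^r$ is the lattice defined by $|a_i|_\ell\leqslant CX_i$ and by fixed conditions at the other primes. We have $|\cB|\asymp V$, and $\mathcal L\supseteq\ell^{-j}\Z^r$ for $\ell^j\leqslant X$.

All elements of $\G(\Q)$ are semisimple. The trace formula for the compact quotient reads
\begin{equation}\label{eqtrace}
\sum_\pi m(\pi)\tr\pi(f)=\sum_{a\in\cB}\cJ(a),\qquad\cJ(a):=\int_{\G(\Q)\backslash\G(\A)}\sum_{\substack{\gamma\in\G(\Q)\\ \chi(\gamma)=a}}f(x^{-1}\gamma x)\,dx .
\end{equation}
If $\cJ(a)\neq0$, then $a=\chi(\gamma)$ where $\gamma\in\G(\Q)$ is, at $p$, the exponential of a small element. So the centralizer $\mathbf H$ of $\gamma$ is a Levi subgroup over $\overline\Q$, and $\gamma$ lies in its connected center. No eigenvalue of $\gamma$ is a nontrivial root of unity. We call the root system $\Sigma$ of $\mathbf H$ the \emph{type} of $a$.

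\begin{proposition}\label{propclass}
If $a$ has type $\Sigma$, then $\cJ(a)\ll_\eps V^\eps d^{\sa(\Sigma)}$.
\end{proposition}

Let $\mathcal C$ be the geometric conjugacy class of $\gamma$. Let $\omega$ be $\Delta(\gamma)^{1/2}$ times the invariant volume form on $\mathcal C\cong\G/\mathbf H$ defined by the Killing form. Its square is rational, so the measures $|\omega|_v$ are defined and the product formula applies to them. Put
\[
I_v(a):=\int_{\mathcal C(\Q_v)}f_v\,|\omega|_v .
\]
Let $\|g\|$ be the $v$-adic operator norm of $g$ in the representation of highest weight $\rho$, with its Chevalley lattice.

\begin{lemma}\label{lemvolume}
For every $\eps>0$, the integral $\int_{\mathcal C(\Q_v)}\|g\|^{-1-\eps}|\omega|_v$ is bounded independently of the place $v$ and of the semisimple class $\mathcal C$ over $\Q_v$ whose centralizers are Levi subgroups.
\end{lemma}
\begin{proof}
We begin with an inequality of Crofton type. Let $E/\Q_v$ have bounded degree. Let $y_1,\dots,y_k$ be rational functions of bounded degree on $\mathcal C_E$, where $k=\dim\mathcal C$. Then
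\begin{equation}\label{eqcrofton}
\int_{\mathcal C(\Q_v),\ |y_i|\leqslant r_i}|dy_1\wedge\dots\wedge dy_k|\ll r_1\cdots r_k .
\end{equation}
Indeed, choose a basis $(e_j)$ of $E$ which is orthogonal for the absolute value, and write $y_i=\sum_jy_{ij}e_j$ with $y_{ij}\in\Q_v(\mathcal C)$. Expand the form. By B\'ezout's theorem, each map $(y_{1j_1},\dots,y_{kj_k})$ to $\Q_v^k$ has boundedly many isolated points in its fibres. The image of our domain lies in a box with sides $r_i/|e_{j_i}|$. This proves \eqref{eqcrofton}.

Choose $E$ such that $\mathcal C$ contains an element $t\in\mathbf T(E)$ whose centralizer is a standard Levi subgroup $\mathbf H$. Let $\mathbf P=\mathbf H\mathbf N$ be the standard parabolic subgroup and let $\delta_P$ be the product of the roots in $\mathbf N$. Every $g\in\mathcal C(E)$ can be written as $g=w'\bar n\,nt\,(w'\bar n)^{-1}$. Here $w'$ represents an element of $W$, $n\in\mathbf N(E)$, and $\bar n$ lies in the opposite radical and has integral coordinates (bounded coordinates if $v=\infty$). In such a chart $\omega=c\,\delta_P(t)^{-1/2}\,d\bar n\,dn$, with $c$ depending only on $\mathbf H$.

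Let $w=s_1\cdots s_m$ be the element of $W$ with $\mathbf N=\mathbf U\cap w\overline{\mathbf U}w^{-1}$, where $\mathbf U$ is the positive maximal unipotent subgroup. Let $\alpha_j$ be the simple root of $s_j$. We have $nw=x_{\alpha_1}(z_1)s_1\cdots x_{\alpha_m}(z_m)s_m$ and $dn=\pm\bigwedge dz_j$.

We compute the Iwasawa decomposition one factor at a time, as for the Gindikin--Karpelevich formula. Let $t_{j-1}$ be the torus part of the first $j-1$ factors. Moving their Borel part past the next factor replaces $z_j$ by $z_j'=\alpha_j(t_{j-1})z_j+(\text{a function of }z_1,\dots,z_{j-1})$.
\begin{itemize}
\item If $|z_j'|\leqslant1$, put $y_j:=z_j'$ and $t_j:=s_j(t_{j-1})$.
\item If $|z_j'|>1$, put $y_j:=1/z_j'$ and $t_j:=\alpha_j^\vee(z_j')s_j(t_{j-1})$.
\end{itemize}
Let $I$ be the set of indices of the second kind. For each of the $2^m$ choices of $I$, the $y_j$ are rational functions of bounded degree with $|y_j|\leqslant1$, and
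\[
|dn|=|\rho(t_m)|\,\Big|\bigwedge dy_j\Big|\prod_{j\in I}|y_j|^{-1},\qquad|\rho(t_m)|=\prod_{j\in I}|y_j|^{-h_j},\quad h_j\geqslant1 .
\]
Apply $nt$ to the extremal vectors of weights $w\rho$ and $\rho$. This gives $\|g\|\gg|\delta_P(t)|^{-1/2}|\rho(t_m)|$ and $\|g\|\gg|\delta_P(t)|^{1/2}$. In particular $\|g\|^2\gg|\rho(t_m)|$. Therefore
\[
\|g\|^{-1-\eps}|\omega|\ll\Big|d\bar n\wedge\bigwedge dy_j\Big|\prod_{j\in I}|y_j|^{\eps/2-1}.
\]
Decompose dyadically in the $|y_j|$ with $j\in I$ and apply \eqref{eqcrofton}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propclass}]
By Lemma \ref{lemvolume}, $I_v(a)\ll1$ uniformly in $v\neq p,\ell$. The function $f_\ell$ is a matrix coefficient of the regular representation between $K'$-fixed vectors of bounded norm. By \cite{CHH} it is bounded by a multiple of Harish-Chandra's function $\Xi(g)\ll_\eps\|g\|^{-1+\eps}$. On its support $\|g\|\ll V$, so Lemma \ref{lemvolume} gives $\int|f_\ell||\omega|_\ell\ll V^\eps$. The set $\mathcal C(\Q_p)$ is a union of boundedly many orbits, and Theorem \ref{thmlocal} applies to each of them.

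Let $L(s)=\prod L_v(s)$ be the Artin $L$-function of the character group of $\mathbf H$. Unfold $\cJ(a)$ using Tamagawa measures. An adelic conjugacy class contains at most $|\ker^1(\Q,\mathbf H)|$ rational ones. The product of this number and the Tamagawa number of $\mathbf H$ is $|\mathrm{Pic}\,\mathbf H|\ll1$ by \cite{Sa} and \cite{KoT}. Hence
\[
\cJ(a)\ll d^{\sa(\Sigma)}V^\eps\,L^S(1)\prod_{v\notin S}L_v(1)^{-1}I_v(a).
\]
Suppose that $v\notin S$ and that $\Delta(\gamma)$ is a unit at $v$. Then $\mathcal C(\Q_v)\cap K_v$ is empty or a single $K_v$-orbit with reductive stabilizer \cite[Proposition 7.1]{Ko}. So the factor at $v$ is at most $1+O(v^{-2})$.

The rational number $\Delta(\gamma)$ has height $V^{O(1)}$, so the other primes contribute $\ll V^\eps$. They include all the ramified primes outside $S$. By Artin induction and the Brauer--Siegel theorem, $L(1)\ll V^\eps$.
\end{proof}

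\section{Singular classes}\label{secsing}
\begin{proposition}\label{propsing}
Let $\Sigma\neq\emptyset,\Phi$. There is $\sb>\sa(\Sigma)$ such that the number of $a\in\cB$ of type $\Sigma$ with $\cJ(a)\neq0$ is $\ll V^{1-\sb+\eps}$.
\end{proposition}

Let $s$ be the rank of $\Sigma$ and let $h$ be the Coxeter number of $\Phi$. Let $h_\Sigma$ be the largest Coxeter number of a component of $\Sigma$. Let $h'$ be the largest Coxeter number of an irreducible Levi subsystem of rank at most $s+1$.

\begin{lemma}\label{lemexponent}
We have $\sa(\Sigma)\leqslant t/(t+h-h_\Sigma)$ with $t=h'-2$. In types $B$ and $C$ we may take $t=2s-1$.
\end{lemma}
\begin{proof}
Call a Levi subsystem $P$ of rank $2$ a plane, and let $m_P$ be its number of positive roots. For a root $\alpha$ we have $\sum_{\beta>0}\cos^2(\alpha,\beta)=h/2$, by \cite[V.6.2]{Bo}. Applying this also to each plane, we find
\begin{equation}\label{eqplanes}
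\sum_{P\ni\alpha}(m_P-2)=h-2 .
\end{equation}
Let $\Psi$ be a proper Levi subsystem. We count the pairs of positive roots $\alpha\in\Sigma\setminus\Psi$ and $\beta\notin\Sigma\cup\Psi$ which span an irreducible plane.

Given $\alpha$, a plane $P\ni\alpha$ not contained in $\Sigma$ has at least $m_P-2$ positive roots outside $\Sigma\cup\Psi$. By \eqref{eqplanes} for $\Phi$ and for $\Sigma$, there are at least $h-h_\Sigma$ choices of $\beta$.

Given $\beta$, the roots $\alpha$ give distinct irreducible planes through $\beta$ in the Levi subsystem spanned by $\Sigma$ and $\beta$. By \eqref{eqplanes} there are at most $h'-2$ of them. In a component of type $B_j$ or $C_j$ every root lies in a plane with $m_P=4$, so there are at most $2j-3$. Hence $t\,|\Phi\setminus(\Sigma\cup\Psi)|\geqslant(h-h_\Sigma)|\Sigma\setminus\Psi|$.
\end{proof}

We also have the trivial bound $\sa(\Sigma)\leqslant|\Sigma|/\min_\Psi|\Phi\setminus\Psi|$. The minimum is $4r-4$ in type $D_r$ and $32$ in type $E_6$.

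\begin{proof}[Proof of Proposition \ref{propsing}]
In the classical types let $\nu_1\geqslant\nu_2\geqslant\cdots$ be the weights of $\nu$ on the standard representation, and put $u_i:=\nu_1+\dots+\nu_i$. A product of $i$ eigenvalues of $\gamma$ is $\ll Q^{u_i}$ at the places above $\ell$. At all other places the eigenvalues and their inverses are bounded, and they are integral outside $S$. The characteristic polynomial determines $a$ up to boundedly many choices.

\emph{Type $A_r$.} Here $\langle\rho,\nu\rangle=u_1+\dots+u_r$. We have $u_i=u_{r+1-i}$, and $u_i$ increases up to the middle. Write the characteristic polynomial as $\prod g_m^m$, with the $g_m\in k'[x]$ squarefree and coprime, of degrees $z_m$. Then $\sum z_m=r+1-s$.

If $k'=\Q$, the constant term of $g_m$ takes boundedly many values, by the product formula. The $i$-th coefficient then takes $\ll Q^{u_{\min(i,z_m-i)}}$ values. If $k'$ is quadratic, the constant term has norm $1$ and takes $\ll V^\eps$ values. The $(z_m-i)$-th coefficient is then the constant term times the conjugate of the $i$-th, and we get the same count. So there are $\ll V^{(z_m-1)/r+\eps}$ choices for each non-constant $g_m$.

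Lemma \ref{lemexponent} gives $\sa(\Sigma)\leqslant s/r$. If two multiplicities occur, we can take $\sb=(s+1)/r$. Otherwise we can take $\sb=s/r$. In that case $\Sigma$ has at least two components, so $h_\Sigma\leqslant s$ and $\sa(\Sigma)\leqslant s/(r+1)$.

\emph{Types $C_r$, $B_r$, $D_r$, without triality.} Put $\kappa=1,\frac12,0$ respectively and $r':=r-1+\kappa$. Then $u_1\leqslant\dots\leqslant u_r$ and $\langle\rho,\nu\rangle=u_1+\dots+u_{r-1}+\kappa u_r$. If the eigenvalues are $t_i^{\pm1}$ (and $1$ in type $B$), write
\[
\prod_{i=1}^r(x-t_i-t_i^{-1})=(x-2)^{r_0}\prod g_m^m
\]
with the $g_m\in\Q[x]$ squarefree and coprime, of degrees $z_m$, and $g_m(2)\neq0$. In type $D$, a simple root $2$ is instead put into $g_1$. Then $\sum z_m=r-s$.

The $i$-th coefficient of $g_m$ takes $\ll Q^{u_{mi}/m}$ values, and $u_{mi}/m\leqslant u_i$. So there are $\ll V^{z_m/r'}$ choices for $g_m$, and we can take $\sb=(s-1+\kappa)/r'$. In types $B$ and $D$ there are two improvements.
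\begin{enumerate}
\item If $m\geqslant2$ and $z_m\geqslant1$, the exponent for $g_m$ is strictly less than $z_m/r'$. Indeed, if $\nu_2=0$ then $u_{mi}/m<u_i$. If $\nu_2>0$ then $u_1<u_2$, while $z_m<r'$.
\item If $z_1\geqslant1$, the exponent for $g_1$ is at most $(z_1-\frac12)/r'$. Indeed, $\prod(2+t_i+t_i^{-1})$ is the square of the trace of the full spin representation, which is a nonzero rational number. So the other $g_m$ determine $g_1(-2)$ modulo squares, and it takes $\ll Q^{u_{z_1}/2}$ values.
\end{enumerate}
At least one of them applies, so $\sb>(s-1+\kappa)/r'$ in types $B$ and $D$.

In types $B$ and $C$, Lemma \ref{lemexponent} gives $\sa(\Sigma)\leqslant(2s-1)/(2r-1)$, which is less than $\sb$. In type $D$ we have $\sa(\Sigma)\leqslant(s-1)/(r-1)$, by Lemma \ref{lemexponent} if $s\geqslant3$ and by the trivial bound if $\Sigma$ has type $A_1\times A_1$. If $\Sigma$ has type $A_1$ or $A_2$, both improvements apply. Then $\sb>(s-\frac12)/(r-1)$, which is the trivial bound for $\sa(\Sigma)$.

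\emph{Exceptional types and triality.} Let $\bar\nu$ be the average of $\nu$ under $\Gal(k'/\Q)$. Let $x_1\leqslant\dots\leqslant x_r$ be the numbers $\langle\omega_i,\bar\nu\rangle/\langle\rho,\nu\rangle$. Multiply the factors of $\fc(\Q)$ by suitable $\ell$-units of bounded archimedean size, which exist by Dirichlet's theorem. We get $\Q$-linear coordinates on $\fc$ such that the $i$-th one takes $\ll V^{x_i}$ values on $\cB$.

Our points lie on $\chi(\mathbf Z)$, where $\mathbf Z$ is the connected center of the Levi subgroup of type $\Sigma$. This variety is irreducible of dimension $r-s$. No $\chi_i$ is constant on $\mathbf Z$, so we may assume that the first coordinate is not constant on it. Fixing this coordinate gives a variety of dimension at most $r-s-1$ and bounded degree. By repeated slicing it contains $\ll V^{x_{s+2}+\dots+x_r}$ points of $\cB$. So we can take
\[
\sb=x_2+\dots+x_{s+1}.
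\]

Since $\mu$ spans an extreme ray, $\bar\nu$ is proportional to the sum of an orbit of fundamental coweights under the diagram automorphisms. The $x_i$ can therefore be read from the tables in \cite{Bo}. Each entry below gives an upper bound for $\sa(\Sigma)$, followed by the least value of $\sb$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccccc}
s&1&2&3&4&5&6&7\\ \hline
G_2&\frac12,\frac35\\
D_4&\frac16,\frac15&\frac38,\frac25&\frac23,\frac79\\
F_4&\frac16,\frac2{11}&\frac13,\frac5{11}&\frac58,\frac9{11}\\
E_6&\frac1{16},\frac1{11}&\frac2{11},\frac7{30}&\frac13,\frac37&\frac12,\frac{13}{21}&\frac57,\frac78\\
E_7&\frac1{17},\frac1{13}&\frac2{17},\frac5{26}&\frac29,\frac13&\frac13,\frac{37}{75}&\frac12,\frac{11}{16}&\frac8{11},\frac{12}{13}\\
E_8&\frac1{29},\frac2{29}&\frac2{29},\frac{11}{68}&\frac2{15},\frac3{11}&\frac15,\frac{37}{91}&\frac5{16},\frac{16}{29}&\frac8{17},\frac{21}{29}&\frac7{10},\frac{27}{29}
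\end{array}
\]
The upper bounds come from Lemma \ref{lemexponent}, with three exceptions. For $D_4$ and $E_6$ with $s=1$ we used the trivial bound. For $D_4$ with $s=2$ the lemma gives $\frac25$. But $\sa(\Sigma)$ is then a fraction with numerator at most $3$ and denominator at least $6$, so it is at most $\frac38$. In every entry the first number is the smaller one.
\end{proof}

\section{Regular classes}\label{secreg}
We regard the Weyl discriminant as a polynomial $\Delta$ on $\fc$.

\begin{proposition}\label{propreg}
There is $c>0$ such that for $d\leqslant V\leqslant d^2$ we have
\[
\sum_{a\in\cB,\ \Delta(a)\neq0}\cJ(a)\ll V^{1-c}.
\]
\end{proposition}

If $\Delta(a)\neq0$, then $\chi^{-1}(a)$ is a single geometric class and $\omega$ is a constant multiple of $dg/da$. Rescaling by this constant, we let $I_v$ be the density of $\chi_*(f_v\,dg)$. By Section \ref{secvol}, $I_v(a)\ll V^\eps$ for $v\in S$.

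For $v\notin S$ write $I_v=1+\beta_v$. For squarefree $n$ prime to $S$ put $\beta_n:=\prod_{v\mid n}\beta_v$. The map $\chi$ is flat, and its fibres are geometrically irreducible with rational singularities \cite{St,He}. For such a map, \cite[Theorem A]{CGH} says that the normalized numbers of points of a fibre modulo $v^k$ and modulo $v$ differ by $O(v^{-1})$, uniformly. With the Lang--Weil estimate this gives
\begin{equation}\label{eqbeta}
\beta_v(a)\ll v^{-1/2}.
\end{equation}
Let $\mathbf T_a$ be the torus defined by $a$. Let $E_a\supseteq k'$ be its splitting field and let $\theta_a$ be the character of the Galois action on $X^*(\mathbf T_a)$. If $v\nmid\Delta(a)$, then
\begin{equation}\label{eqbeta2}
1+\beta_v(a)=v^r/|\mathbf T_a(\mathbb F_v)|=1+\theta_a(\mathrm{Frob}_v)v^{-1}+O(v^{-2}).
\end{equation}

The next lemma follows the method of Lemke Oliver and Smith \cite{LS}.

\begin{lemma}\label{lemprimes}
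Fix a finite group $\Gamma\neq1$, a faithful irreducible character $\theta$ of $\Gamma$, and $\eps_0>0$. Consider at most $V^C$ distinct Galois extensions $E/\Q$ with group $\Gamma$ and discriminant at most $V^C$. For a power $x$ of $2$ put
\[
S_E(x):=\sum_{x/2<v\leqslant x}\theta(\mathrm{Frob}_v)v^{-1},
\]
where $v$ runs over the unramified primes. There are $c,A>0$ such that all but $O(V^{\eps_0})$ of the fields satisfy
\[
S_E(x)\ll x^{-c}\quad\text{for }(\log V)^A\leqslant x\leqslant V,\qquad\sum_{x>V}|S_E(x)|\ll V^{-c}.
\]
\end{lemma}
\begin{proof}
By \cite[Theorem 1.3]{LS}, $\theta$ is a rational combination of monomial characters all of whose constituents are faithful. So we may replace $\theta$ by such a character. Let $\theta_E(n)$ be the completely multiplicative function equal to $\theta(\mathrm{Frob}_v)$ at $v$, and to $0$ if $v$ is ramified or below a large constant.

For $E\neq E'$, the character $\theta_E\overline{\theta_{E'}}$ is a sum of monomial characters and has no trivial constituent. Its Artin $L$-function is a product of entire Hecke $L$-functions. The convexity bound gives $\sum_n\theta_E\overline{\theta_{E'}}(n)e^{-n/N}\ll V^CN^{2/3}$. For $E=E'$ the sum is $\ll N(\log N)^C$. By duality, for $N\geqslant V^{C_1}$ and any coefficients $u_n$,
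\[
\sum_E\Big|\sum_{n\leqslant N}u_n\theta_E(n)\Big|^2\ll N(\log N)^C\sum|u_n|^2 .
\]
Apply this to $S_E(x)^j$ with $j=\lceil C_1\log V/\log x\rceil$. For $(\log V)^A\leqslant x\leqslant\exp(V^{c/2})$ we get
\[
\sum_E|S_E(x)|^{2j}\ll(Cj)^j(j\log x)^C\ll V^{O(c+1/A)} .
\]
So, outside $V^{O(c+1/A)}$ fields, $|S_E(x)|\leqslant\min(x,V)^{-c}$ for all these $x$. The larger $x$ make a negligible contribution, by the prime number theorem for Hecke characters and Siegel's bound. Take $c$ and $1/A$ small, and finally halve $c$.
\end{proof}

\begin{lemma}\label{lemshort}
There is $c>0$ such that, for all but $O(V^{1-c})$ elements $a\in\cB$ and all $1\leqslant y\leqslant V$,
\[
\cJ(a)=c_\G\prod_{v\in S}I_v(a)\sum_{n\in\mathcal N(y)}\beta_n(a)+O(V^\eps y^{-c}).
\]
Here $c_\G$ is a constant and $\mathcal N(y)$ is a set of squarefree integers $n\leqslant y$, prime to $S$, which does not depend on $a$.
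\end{lemma}
\begin{proof}
The set $\cB$ is covered by $O(V/X^r)$ cubes of side $\asymp X$ in translates of a lattice $\ell^{-j}\Z^r$. Let $v\leqslant X^{1/2}$ be a large prime which splits in $k'$. By Lang--Weil, each conjugacy class of $W$ is the Frobenius class of a positive proportion of the residues $a$ modulo $v$. By the large sieve \cite[Chapter 7]{IK}, a set which omits one class at each such $v$ has $O(V^{1-c})$ elements.

This applies to the $a$ with $\Gal(E_a/k')\neq W$, since a proper subgroup misses some conjugacy class. It also applies, uniformly in $E$, to the remaining $a$ for which $E_a$ contains a given nontrivial Galois extension $E$ of $k'$.

Let $\Gal(E_a/k')=W$. By Kottwitz's pre-stabilization \cite[\S9]{Ko}, $\cJ(a)$ is a constant times the sum of the adelic $\kappa$-orbital integrals. Here $\kappa$ runs over the Galois-fixed points of the dual torus of $\mathbf T_a$. The group of $W$-fixed points is trivial except in type $C_r$, $r\geqslant1$, where it has order $2$. In that case the endoscopic group of $\kappa\neq1$ is an even orthogonal group split by a quadratic subfield of $E_a$. The $\kappa$-term vanishes unless this subfield is unramified outside $S$, by \cite[Proposition 7.5]{Ko}. There are finitely many such quadratic fields. So, outside $O(V^{1-c})$ elements,
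\[
\cJ(a)=c_\G\prod_{v\in S}I_v(a)\prod_{v\notin S}(1+\beta_v(a)),
\]
where the last product is taken in increasing order.

The character $\theta_a$ is faithful and irreducible on $\Gal(E_a/\Q)$. Each field arises from $O(V^{1-c})$ elements $a$. Taking $\eps_0=c/2$, we may assume that $E_a$ satisfies the conclusion of Lemma \ref{lemprimes}. By \eqref{eqbeta} and \eqref{eqbeta2}, the primes $v>V_0$ contribute a factor $1+O(V^{-c})$, where $V_0$ is the largest power of $2$ not exceeding $V$.

For the other primes put $k(v):=\lceil\log_2v\rceil$ and
\[
P(t):=\prod_{v\leqslant V_0,\ v\notin S}\big(1+\beta_v(a)t^{k(v)}\big).
\]
If $c_2>0$ is small, then $P(t)\ll V^\eps$ on the circle $|t|=2^{c_2}$. Indeed, the primes dividing $\Delta(a)$ contribute $O(1)$ each. The other primes below $(\log V)^A$ contribute $\exp(O((\log V)^{Ac_2}))$. The rest are controlled by Lemma \ref{lemprimes}. By Cauchy's estimate, the terms of degree more than $\log_2y$ contribute $O(V^\eps y^{-c_2})$ to $P(1)$. The remaining terms are the $\beta_n(a)$ with $\sum_{v\mid n}k(v)\leqslant\log_2y$.
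\end{proof}

From now on $R:=V^\eta$, where $\eta>0$ is small and is chosen last. The exponents $C$ below do not depend on $\eta$. Put $B:=\lfloor X^{1/2}\rfloor$.

\begin{lemma}\label{lemoscillation}
Let $d\leqslant V\leqslant d^2$ and $|\Delta(a)|_p\geqslant R^{-1}$. There is $C_2$ such that the following holds for each fixed $C_3$ and all small enough $\eta$. If $t_0\in\Q_p$ and $R^{-C_3}\leqslant|t_0|_p\leqslant R^{-C_2}$, then
\[
B^{-r}\sum_{\mathbf m\in[1,B]^r}I_p(a+t_0\mathbf m)\ll R^{-1}.
\]
\end{lemma}
\begin{proof}
Put $N:=|\xi|$, so that $V^c\leqslant N\ll V$. We may assume that $\chi^{-1}(a)$ meets $J_\xi$, after moving $a$ within the ball of radius $R^{-C_2}$. Let $\ft$ now denote the Lie algebra of $\mathbf T$ over $\overline\Q_p$, and choose $\gamma\in\mathbf T(\overline\Q_p)$ close to $1$ with $\chi(\gamma)=a$. The equation $\chi(\gamma\exp H(t))=a+t$ defines a $\ft$-valued power series $H(t)$ with $H(0)=0$. Its coefficients of degree $i$ are at most $R^{Ci}$.

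For $g\in\chi^{-1}(a)$, conjugating $\gamma$ to $g$ gives an isomorphism $\iota_g\colon\ft\to\g_g$. For $|t|_p\leqslant R^{-C}$ the map
\[
g\mapsto g\exp(\iota_gH(t))
\]
is an equivariant, measure preserving isomorphism from $\chi^{-1}(a)$ to $\chi^{-1}(a+t)$. It is defined over $\Q_p$, because the image of $g$ is the only point near $g$ in its centralizer with invariant $a+t$.

Let $g=\exp Y\in J_\xi$, and let $P_1,\dots,P_r$ be basic invariant polynomials on $\g$. The map $\iota_g$ sends $\nabla P_i(\log\gamma)$ to $\nabla P_i(Y)$. The former vectors are bounded, and their determinant has size $\asymp|\Delta(a)|_p^{1/2}$. The latter have bounded $\|\cdot\|_\xi$-norm. This is because each monomial $Y_{\beta_1}\cdots Y_{\beta_j}$ in their $\alpha$-component has $\sum\beta_i=\alpha$, and so $N_\alpha\leqslant\prod N_{\beta_i}$. Hence $\|\iota_gH\|_\xi\ll R^{1/2}|H|$ for $H\in\ft$.

It follows, by symmetry, that our isomorphism matches the parts of the two fibres which lie in $J_\xi$. Therefore
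\[
I_p(a+t)=\int_{\chi^{-1}(a)}f_\xi(g)\,\psi(-F_g(t))\,|\omega|_p,\qquad F_g(t):=\langle\xi,\iota_gH(t)\rangle .
\]
For the same reason the integral of $|f_\xi|$ over the fibres is constant on a ball of radius $R^{-C}$. Since $\int|f_\xi|=1$, this integral is at most $R^C$. So it suffices to show that the average of $\psi(F_g(t_0\mathbf m))$ is $\ll N^{-c}$, with $c$ independent of $\eta$.

We have $|[\xi,Y]|\ll N^{1/2}$, and the inverse of $\ad Y$ on $\g_Y^\perp$ has norm $\ll R$. So $\xi$ lies within $O(RN^{1/2})$ of $\g_Y$. Consequently the linear form $\langle\xi,\iota_g\,\cdot\rangle$ on $\ft$ has norm between $NR^{-C}$ and $NR^C$.

Fix $k\geqslant2$ with $V^{3/k}\leqslant B$. The partial derivatives of $\log\gamma$ with respect to $a$ are regular $\ft$-valued functions on the regular part of $\mathbf T$. At every point, those of order at least $k$ span $\ft$. Otherwise a nonzero invariant $1$-form on $\mathbf T$ would be the differential of a polynomial in $a$, which is impossible. By the Nullstellensatz there is $k_1$ such that the maximal minors of the derivatives of orders in $[k,k_1]$ generate the unit ideal.

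Hence there are $j\in[k,k_1]$ and a vector $\mathbf e$ in a fixed finite subset of $\Z^r$ such that the $j$-th Taylor coefficient of $x\mapsto F_g(t+x\mathbf e)$ is at least $NR^{-C}$ at $t=0$. If $C_2$ is large, the same holds at all the points $t=t_0\mathbf m$.

Let $u$ be minimal with $p^{u(j+1)}\geqslant N$, and put $L:=\lceil N^{1/(j+1)}\rceil$. Modulo $\Z_p$, the function $x\mapsto F_g(t_0\mathbf m+t_0p^ux\mathbf e)$ on $\Z$ is a polynomial of degree $j$. The exact denominator of its leading coefficient lies between $LR^{-C}$ and $L$. By Weyl's inequality \cite[\S8.2]{IK}, the average of $\psi$ of this polynomial over $1\leqslant x\leqslant L$ is $\ll N^{-c}$ for small $\eta$. Finally $p^uL\ll BN^{-c}$, so shifting $\mathbf m$ by $p^ux\mathbf e$ changes the average over $\mathbf m$ by $O(N^{-c})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propreg}]
We will show that for squarefree $n\leqslant R$ prime to $S$,
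\begin{equation}\label{eqgoal}
\sum_{a\in\mathcal L,\ \Delta(a)\neq0}\beta_n(a)\prod_{v\in S}I_v(a)\ll V^{1+\eps}R^{-c}.
\end{equation}
The summand is supported in $\cB$ and is $\ll V^\eps$. So Proposition \ref{propclass} and Lemma \ref{lemshort}, with $y$ a small power of $R$, then give the result.

Call $a$ \emph{nondegenerate} if
\[
|\Delta(a)|_v\geqslant R^{-1}\ \ (v\in S\setminus\{\ell\}),\qquad|\Delta(a)|_\ell\geqslant V^2R^{-1},\qquad\prod_{v\mid n}|\Delta(a)|_v\geqslant R^{-1}.
\]
A nonzero polynomial of bounded degree is at most $t$ times its supremum on a subset of the unit ball of measure $\ll t^c$, uniformly in the place. The supremum of $|\Delta|_\ell$ on $\mathcal L\otimes\Z_\ell$ is $\asymp V^2$. It is attained, up to a constant, at the image of $\nu(Q^{-1})$ times a fixed regular element. If the last condition fails, then $\Delta(a)$ is divisible by one of the $O(V^\eps)$ integers in $(R,R^2]$ composed of primes dividing $n$. All these conditions are read at scales $R^{O(1)}\leqslant X$. So, in $\cB$ or in any fixed enlargement of it, only $O(V^{1+\eps}R^{-c})$ points are degenerate.

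We claim that the factors away from $p$ vary slowly near a nondegenerate point $a$. The Gram determinant of $d\chi_1,\dots,d\chi_r$ is a constant multiple of $\Delta\circ\chi$, as one checks on $\mathbf T$. So at every point of a fibre some maximal minor of $d\chi$ is $\gg|\Delta|_v^{1/2}$.

We use Hensel's lemma in the following form. Suppose that a map to $\Z_v^r$ is given by integral power series, and that it has a maximal minor of size at least $t$ at every point above a ball of radius less than $t^2$. Then the image of the Haar measure has constant density on that ball. At $\ell$ we apply this on the cosets of a small open subgroup, to the map $(\chi_i/X_i)_i$ written in a basis of $\mathcal L\otimes\Z_\ell$. Its minors are $\gg|\Delta|_\ell^{1/2}/V$. We find that:
\begin{itemize}
\item $I_v(a+t)=I_v(a)$ for finite $v\in S\setminus\{p,\ell\}$ and $|t|_v\leqslant cR^{-1}$;
\item $I_\ell(a+t)=I_\ell(a)$ for $|t|_\ell\leqslant cXR^{-1}$;
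\item $\beta_n(a+t)=\beta_n(a)$ if $t\equiv0$ modulo $n_a:=n\prod_{v\mid n}|\Delta(a)|_v^{-1}\leqslant R^2$.
\end{itemize}
At $\infty$, the constant vector fields on $\fc$ lift to $\G$ with denominator $\Delta$. Integration by parts and Lemma \ref{lemvolume} give $\nabla I_\infty\ll|\Delta|^{-2}$.

The terms of \eqref{eqgoal} with $n_a>R^2$ are degenerate. Split the other terms according to the value $n'$ of $n_a$, which is invariant under shifts divisible by $n'$. There are $O(V^\eps)$ such values. Put $t_0:=n'P\ell^{-j}$. Here $\ell^j\asymp XR^{-2}$, and $P$ is a product of powers of the primes in $S\setminus\{\ell\}$, each of size $\asymp R^{C}$ with $C>\max(C_2,1)$.

For $\mathbf m\in[1,B]^r$ we have $t_0\mathbf m\in\mathcal L$ and $|t_0\mathbf m|_\infty\ll R^{O(1)}X^{-1/2}$. Replace $a$ by $a+t_0\mathbf m$ in the sum and average over $\mathbf m$. The degenerate $a$ contribute $O(V^{1+\eps}R^{-c})$. For the other $a$, all the factors except $I_p$ are independent of $\mathbf m$, up to an error $O(R^{-1})$ in $I_\infty$. By Lemma \ref{lemoscillation} the average of $I_p$ is $O(R^{-1})$. This proves \eqref{eqgoal}.
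\end{proof}

\section{Proof of Theorem \ref{thmmain}}
\begin{proof}[Proof of Theorem \ref{thmmain}]
Choose $\xi$ as in Proposition \ref{proptypes}, so that $\tr\sigma(f_\xi)\geqslant1$ and $d\asymp\deg(\sigma)$. All the terms on the spectral side of \eqref{eqtrace} are nonnegative. Taking $V=1$ in Proposition \ref{propclass}, we get $|\mathcal F(\sigma)|\ll d$. This proves the theorem if $\tau=2$, if $d$ is bounded, or if $\G(\Q_\ell)$ is compact. We exclude these cases.

Let $A^+$ be the monoid of the elements $\mu(\ell^{-1})$ with $\mu$ dominant, and choose generators $\mu_1,\dots,\mu_k$ of the extreme rays. There is a compact symmetric set $U$ with $\G(\Q_\ell)=UA^+U$. We take $K'$ inside $K_\ell$ and all its $U$-conjugates. For $g\in A^+$ put $E_g:=\pi_\ell(e*g*e)$ and $\delta_0(g):=[K'gK':K']$. By the Iwahori factorization, both are multiplicative in $g$.

Let $\pi\in\mathcal F(\sigma)$ with $\tau(\pi_\ell)\geqslant\tau$. We claim that for one of the elements $g=\mu_i(\ell^{-1})$ the spectral radius of $E_g$ is at least $\delta_0(g)^{-1/\tau}$. Otherwise $\|E_g\|\ll\delta_0(g)^{-1/\tau'}$ on $A^+$ for some $\tau'<\tau$. The matrix coefficient of a $K_\ell$-fixed vector is $\ll\|E_g\|$ on $UgU$, and this set has volume $\ll\delta_0(g)$. So we would have $\tau(\pi_\ell)<\tau$, which proves the claim.

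For the corresponding $\mu=\mu_i$ and every $Q$ we obtain
\[
\tr\pi_\ell(f_\ell)\geqslant V\|E_{g_Q}\|^2\geqslant V^{1-2/\tau}.
\]

On the geometric side, the identity contributes $\asymp f(1)\asymp d$. Let $d\leqslant V\leqslant d^2$. By Propositions \ref{propclass} and \ref{propsing}, the classes of type $\Sigma\neq\emptyset,\Phi$ contribute
\[
\ll V^{1-\sb+\eps}d^{\sa(\Sigma)}\ll V^{1-c}.
\]
By Proposition \ref{propreg}, so do the regular classes. Choose $0<\delta<1$ with $(1+\delta)(1-c)\leqslant1$ for all the $\mu_i$, and choose $Q$ with $V\asymp d^{1+\delta}$. Then the geometric side is $\ll d$. Summing over $i$, we conclude that
\[
N(\sigma,\tau)\ll d^{\,1-(1+\delta)(1-2/\tau)}\asymp\deg(\sigma)^{\frac2\tau-\delta\left(1-\frac2\tau\right)}.\qedhere
\]
\end{proof}

\end{document}
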